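# UNIQUENESS OF PROPORTIONAL FAIRNESS: STABILITY UNDER ROUTING AND THE LIMIT OF BALANCED FAIRNESS

Claude

*Autonomous unpublished manuscript*

We show that stability alone singles out proportional fairness among bandwidth allocations. Consider an allocation on a convex capacity set that starves no user and has an efficient limit for large populations. Let users follow Markovian routes, which may include visits to separate processor sharing links. If the limit is proportionally fair, every such network with load below one is ergodic. In all other cases, there are such networks that are transient at arbitrarily small load.

In particular, max-min fairness, $\alpha$-fairness with $\alpha\ne1$, and proportional fairness with unequal weights guarantee stability at no positive load once users are routed.

We also prove that balanced fairness converges to proportional fairness on every convex capacity set, at a rate that is optimal up to a logarithmic factor. This answers a question raised by Massoulié in 2007.

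**1. Introduction.** A network is shared by users whose types belong to a finite set $\mathcal R$. When $x_r$ users of type $r$ are present, a bandwidth allocation gives them a total rate $\lambda_r(x)$, which they divide equally. The vector $\lambda(x)$ must lie in a capacity set $\mathcal C\subset\mathbb R_+^{\mathcal R}$. Throughout, $\mathcal C$ is compact and convex, has nonempty interior, and is nonincreasing: it contains every nonnegative vector lying below one of its points.

The best known allocations are the $(w,\alpha)$-fair ones of Mo and Walrand [13], which maximize

$$\sum_{r}w_rx_r\,\frac{(\lambda_r/x_r)^{1-\alpha}}{1-\alpha}$$

over $\mathcal C$. For $\alpha=1$ the fraction is replaced by $\log(\lambda_r/x_r)$, and equal weights then give Kelly's proportional fairness [10], denoted $\lambda^{\rm PF}$. Max-min fairness corresponds to $\alpha=\infty$.

One would like performance to decide between these criteria, and the most basic performance requirement is stability. When each user transfers one exponentially distributed file and leaves, stability decides nothing, since all of them are stable whenever the load is below capacity [1, 7]. Results for general file sizes point the same way [5, 14].

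Attention therefore moved to insensitivity, the property that the stationary law depends on the traffic only through the mean loads. Bonald and Proutière [2] characterized the insensitive allocations and introduced the most efficient of them, balanced fairness. Massoulié [12] showed that $\log\lambda^{\rm PF}$ is the gradient of a convex function. He deduced that proportional fairness remains stable when users change type according to a Markov chain; for separate processor sharing links, a related entropy argument is due to Bramson [4]. He also showed that the same convex function governs the large deviations of balanced fairness.

Later work strengthened the link between proportional fairness and insensitivity, both for large deviations [8] and in heavy traffic [9, 17, 20]. Walton [19] proved that an allocation which is insensitive, is maximally stable, and has a limit for large populations must have a proportionally fair limit.

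Two questions remained. The first is whether stability under routing is special to proportional fairness, or is shared by other criteria as it is without routing. The second, from Remark 2 of [12], is whether balanced fairness has a limit at all. That remark reports a proof for two types only. Convergence is known for the store-and-forward allocation [18], but it does not follow from insensitivity and maximal stability [19].

We answer both. Among allocations that starve no user and have an efficient limit, those with a proportionally fair limit are stable up to full load, and all others can be destabilized at any positive load. No insensitivity, utility structure or differentiability is assumed. We then prove that balanced fairness belongs to the first class.

Instability below capacity is a familiar phenomenon for particular disciplines. Examples include priorities [11, 16], FIFO, for which Bramson [3] reached arbitrarily small loads, and MaxWeight [6]. From [3, 16] we take the scheme of proving transience through cycles of geometrically growing size. What is new here is a mechanism that works for every allocation in the class except the proportionally fair ones.

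The mechanism is as follows. If $n$ users with nearly deterministic unit requirements enter a processor sharing link together, they leave it together about $n$ time units later. Such a cluster takes time $Nn$ to cross a line of $N$ links, and holds back all later arrivals. Ordinarily, randomness disperses the cluster. However, if the logarithm of the allocation is not a gradient, there are routes along which the allocation compresses the cluster again. The gradient condition is the large-population form of the balance property of [2].

Section 2 shows that the gradient condition characterizes proportional fairness. Section 3 states the main theorem and reduces it to an instability result, which is proved in Section 4. Section 5 treats $(w,\alpha)$-fair allocations, and Section 6 treats balanced fairness. Three technical lemmas are proved in the Appendices.

**2. Characterization of proportional fairness via circulations.** An allocation is a map $\lambda:\mathbb Z_+^{\mathcal R}\to\mathcal C$ with $\lambda_r(x)=0$ when $x_r=0$. Write $|x|=\sum_rx_r$, and let $e_r$ be the $r$th unit vector.

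DEFINITION 1. An allocation is *regular* if the following two conditions hold.

(R1) For some $c\in(0,1]$, one has $\lambda_r(x)\ge c\,x_r/|x|$ for all $r$ and all $x\neq0$.

(R2) For each $x\in\mathbb R_+^{\mathcal R}$ and each $r$ with $x_r>0$, there is a number $\bar\lambda_r(x)$ such that $\lambda_r(x^k)\to\bar\lambda_r(x)$ whenever $n_k\to\infty$ and $x^k/n_k\to x$.

Set $\bar\lambda_r(x)=0$ when $x_r=0$, and call $\bar\lambda$ the *limit* of $\lambda$. The allocation is *efficient* if $\theta\bar\lambda(x)\notin\mathcal C$ for all $x\ne0$ and $\theta>1$.

The limit takes values in $\mathcal C$ and is homogeneous of degree zero. By a diagonal argument, $\bar\lambda_r$ is continuous on $\{x_r>0\}$, and the convergence in (R2) is uniform on compact subsets of that set. Efficiency is weaker than Pareto optimality of the limit, since it only requires some constraint to be tight. Proportional fairness is regular and efficient; for (R2), see Lemma A.3 of [12].

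A *square* is a closed path

$$b\to b+ae_r\to b+ae_r+ae_{r'}\to b+ae_{r'}\to b, \tag{1}$$

where $b\in(0,\infty)^{\mathcal R}$, $a>0$ and $r\ne r'$. Its *circulation* is the integral of $\sum_k\log\bar\lambda_k(x)\,dx_k$ along the path.

LEMMA 1. *If $\lambda$ is regular and efficient, and every square has zero circulation, then $\bar\lambda=\lambda^{\rm PF}$.*

PROOF. By tiling and continuity, every coordinate rectangle in the open orthant has zero circulation. Integrating along paths parallel to the axes therefore gives a $C^1$ function $\Phi$ on the open orthant with $\nabla\Phi=\log\bar\lambda$.

Let $D(x)=\sum_{r:x_r>0}x_r\log\bar\lambda_r(x)$. By (R1) and boundedness of $\mathcal C$, this function is continuous on the closed orthant. Integration along a ray gives $D(x)=\Phi(2x)-\Phi(x)$, so $\nabla D=\log\bar\lambda$ on the open orthant. The identity

$$D(x+te_r)-D(x)=\int_0^t\log\bar\lambda_r(x+ue_r)\,du,\qquad t>-x_r,$$

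extends by continuity to every $x$ with $x_r>0$. Thus $\partial_rD(x)=\log\bar\lambda_r(x)$ at all such points.

Fix $\rho\in\mathcal C$ with positive coordinates. Let $u$ be the minimum of $D(x)-\langle x,\log\rho\rangle$ over $|x|=1$, attained at $x^*$. The function $D(x)-\langle x,\log\rho\rangle-u|x|$ is nonnegative and vanishes at $x^*$. Hence $\bar\lambda_r(x^*)=e^u\rho_r$ whenever $x_r^*>0$. It follows that $e^{-u}\bar\lambda(x^*)\in\mathcal C$, and efficiency gives $u\ge0$.

So $D(x)\ge\langle x,\log\rho\rangle$ for all $x$ and all such $\rho$. This says that $\bar\lambda(x)$ solves the optimization problem defining $\lambda^{\rm PF}(x)$. □

**3. Stability and instability under Markovian routing.** A *routed network* over $\lambda$ has one queue for each type $r\in\mathcal R$, and finitely many further queues called *links*. Each user of type $r$ is served at rate $\lambda_r(x)/x_r$. Each link has unit capacity and shares it equally among its users. The links and the original network share no capacity.

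There is a finite set of *phases*, each attached to one queue. Users arrive in phase $i$ at Poisson rate $\bar\nu_i$, and need there an exponential amount of service with parameter $\mu_i$. They then pass to phase $j$ with probability $p_{ij}$, or leave. The matrix $(p_{ij})$ has spectral radius less than one, and every phase can be reached by an arriving user. If $\lambda$ is regular, the numbers of users in the phases form an irreducible Markov process.

Let $\nu_i=\bar\nu_i+\sum_j\nu_jp_{ji}$, and let $\rho_k$ be the sum of $\nu_i/\mu_i$ over the phases of queue $k$. The *load* is the least $\theta$ such that $(\rho_r)_{r\in\mathcal R}\in\theta\mathcal C$ and $\rho_k\le\theta$ for every link $k$.

Our main result is the following.

THEOREM 1. *Let $\lambda$ be regular and efficient.*

(i) *If $\bar\lambda=\lambda^{\rm PF}$, every routed network over $\lambda$ with load less than one is ergodic.*

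(ii) *Otherwise, for every $\varepsilon>0$, some routed network over $\lambda$ with load less than $\varepsilon$ is transient.*

Part (i) is a small extension of Theorem 1 of [12]. The substance lies in part (ii), which rests on the next result. Efficiency is not needed for it.

THEOREM 2. *Let $\lambda$ be regular, and suppose that some square has nonzero circulation. For every $\varepsilon>0$, there is a transient routed network over $\lambda$ with load less than $\varepsilon$, in which all phases have the same service parameter.*

PROOF OF THEOREM 1.  Part (ii) follows from Lemma 1 and Theorem 2.

For part (i), let $\hat{\mathcal C}$ be the set of rate vectors, indexed by phases, whose totals over the queues are feasible. Let $\hat\lambda$ be proportional fairness on $\hat{\mathcal C}$. It divides $\lambda^{\rm PF}_r$, or the unit capacity of a link, among the phases of the queue in proportion to their populations.

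Rescale time and space by the initial population. The law of large numbers for Poisson processes and the Arzelà–Ascoli theorem give Lipschitz limit points $(y,B)$, where $B_i$ is the cumulative service in phase $i$. These satisfy

$$y_i(t)=y_i(0)+\bar\nu_it-\mu_iB_i(t)+\sum_jp_{ji}\mu_jB_j(t).$$

For almost every $t$, the vector $d=\dot B(t)$ lies in $\hat{\mathcal C}$. By (R2), $d_i=\hat\lambda_i(y(t))$ whenever $y_i(t)>0$.

Now suppose $y_i(t)=0$, and let $d'=\hat\lambda(y(t)+\eta e_i)$ with $\eta>0$. The vector $d$ maximizes $\sum_jy_j(t)\log d_j$, and $d'$ maximizes the same expression with $\eta\log d_i$ added. Comparing the two gives $d_i\le d_i'$. Therefore $d_i\le\limsup_{y\to y(t)}\hat\lambda_i(y)$.

These properties define the fluid trajectories of [12]. When the load is less than one, Lemma 3 and Theorem 3 of [12] provide a continuous function $L$, homogeneous of degree one and comparable to $|y|$, and constants $t_0,\eta_0>0$. For every fluid trajectory, $L(y(0))=1$ implies $L(y(t_0))\le1-\eta_0$.

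The population is at most its initial value plus the Poisson arrivals, which gives uniform integrability. So the Markov process $Y$ satisfies $\mathbf E_yL(Y(t_0L(y)))\le(1-\eta_0/2)L(y)$ outside a finite set. Foster's criterion ([15], Theorem 8.13) gives ergodicity. □

REMARK 1. The links cannot be omitted from part (ii), since on a single shared resource every nonidling allocation is stable below full load. Efficiency cannot be omitted either, as $\frac12\lambda^{\rm PF}$ shows. The numbers of links and phases in our construction depend on $\lambda$ and $\varepsilon$, and are large.

**4. Construction of transient networks.** We first design a route that compresses a cluster of users. We then place it in a loop with a long line of links. The links are numbered $0,1,\dots,N$.

All phases have mean service requirement $h$, a small number that is chosen last. A *visit of length $y$* to a queue is a string of $\lceil y/h\rceil$ phases at that queue. A user's *progress* is $h$ times the number of phases it has completed. The *remaining length* of a visit is $h$ times the number of its phases not yet completed.

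*The schedule.* Exchanging $r$ and $r'$ if necessary, fix a square (1) with circulation $\Gamma<0$. By homogeneity, we may scale it so that $|b|+2a\le1/100$ and $(1-|b|)/a$ is an integer.

For positive masses $z_0$ at link 0 and $z_k$ at the types $k\in\mathcal R$, define the speeds

$$v_0(z)=1/z_0,\qquad v_k(z)=\bar\lambda_k\big((z_l)_{l\in\mathcal R}\big)/z_k .$$

Consider an ideal population of mass one. A mass $b_k$ stays at each type $k$. The rest starts at link 0, and is divided into $P=G(1-|b|)/a$ groups of mass $a/G$, where $G$ is a large integer.

A *move* transfers one group from a source queue to a destination queue. A *circuit* consists of $4G$ moves. First $G$ groups go from link 0 to $r$, and then $G$ other groups go from link 0 to $r'$. Next the first $G$ groups return, and finally the others return. During a circuit, the masses at the types trace the square (1).

The *schedule* consists of $P$ circuits, with the group labels shifted cyclically by one after each circuit. Each group thus performs each of the $4G$ moves of a circuit exactly once. Number the moves of the schedule $j=0,\dots,J-1$.

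Let $z^j(u)$ be the mass vector when a fraction $u$ of the group has been transferred in move $j$. Put $\chi(u)=\min(1,\max(0,u))$. If the source of move $j$ is $k$, set

$$f_{j,l}(u)=\frac{v_l}{v_k}\big(z^j(\chi(u))\big),\qquad u\in\mathbb R,\quad l\in\{0,r,r'\}.$$

The *gain* of the move is $\max_uf_{j,k'}(u)$, where $k'$ is its destination.

Let $M$ be the product of the gains over one circuit. Then $(a/G)\log M$ is a Riemann sum for

$$\oint\log\frac{v_r}{v_0}\,dz_r+\log\frac{v_{r'}}{v_0}\,dz_{r'}=\Gamma .$$

The equality holds because $dz_0=-dz_r-dz_{r'}$ and each form $\log z_l\,dz_l$ is exact. Since $\Gamma<0$, we can fix $G$ so that

$$M\le1/8. \tag{2}$$

This is the only use of the nonzero circulation.

Define the *ideal clocks* $S_l$ by $S_l(0)=0$ and

$$S_l'(3j+\sigma)=f_{j,l}(\sigma-1),\qquad 0<\sigma<3,\quad 0\le j<J. \tag{3}$$

Also put $S_0(3J+1)=S_0(3J)+1$.

*Rounds.* A *round of scale one* is the following random route. The user draws one of the $P$ groups uniformly. Let $j_1<\dots<j_{4G}$ be the moves of that group, and put $j_{4G+1}=J$. The user first makes a visit of length $1+S_0(3j_1+1)$ to link 0. Then, for $m=1,\dots,4G$ in turn:

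1. it draws a fresh variable $U$, uniform on the $\lceil1/h\rceil$ positive multiples of $1/\lceil1/h\rceil$ in $(0,1]$;
2. it makes a visit of length $U$ to the source of move $j_m$;
3. it makes a visit of length $S_{k'}(3j_{m+1}+1)-S_{k'}(3j_m+1+U)$ to the destination $k'$ of that move.

In a *round of scale $\Lambda$*, all these lengths are multiplied by $\Lambda$.

*The network.* Users arrive at rate $\nu$ and start at step (a) below.

(a) Make a visit of length 1 to link 1. After each such visit, repeat it with probability $1/20$. Then make a visit of length 1 to each of the links $2,\dots,N$. Leave the network with probability $\beta$, and otherwise go to (b).

(b) Make a visit of length 2 to link 0.

(c) With probability $b_k$, become a *resident* of type $k$, and make a visit of length $H$ to $k$. With the remaining probability $1-|b|$, become a *mover*. A mover makes another visit of length 2 to link 0, followed by $d$ rounds of scales $\Lambda_0,\Lambda_0/2,\dots,\Lambda_0/2^{d-1}$. In both cases, return to (a).

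Finitely many phases suffice to encode this route.

*Conventions.* Given a large integer $n$, the *mass* of a set of users is its cardinality divided by $n$, and time is measured in units of $n$. A link holding mass $z$ then serves each user at speed $1/z$. The *clock* of a queue is the integral of the speed at which each of its users is served. The clock of an empty link runs as if the link held one user.

An event holds *with high probability* (w.h.p.) if it fails with probability $O(1/n)$, uniformly over the initial states considered. The constant may depend on all the parameters of the network. A quantity is *negligible* if it has a deterministic bound that can be made arbitrarily small by taking $h$ small and then $n$ large, with the other parameters fixed.

Let $w\ge3$ bound the total length of the visits in one pass through (b) and (c). Since the scales are summable, $w$ can be taken independent of $d$, for small $h$. Let $m_0$ be an integer, specified below.

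Give each user the sequence $E_1,E_2,\dots$ of its future phase requirements. Call the user *typical* if

$$|E_1+\dots+E_m-mh|\le h^{1/4}\qquad\text{for all }m\le3(m_0+N+w)/h.$$

This range covers every stretch of route that we follow. By Kolmogorov's inequality, a user is atypical with probability $O(h^{1/2})$. Over a bounded period, the atypical users therefore have negligible mass w.h.p. For a typical user, service and progress over any interval differ by at most $\gamma=5h^{1/4}$. The same bound holds between the length of a visit and the service it requires.

We include these sequences in the information available at time zero. At any stopping time, the routing draws not yet made are independent of the past. All laws of large numbers below are applications of Chebyshev's inequality, and so hold w.h.p.

The key lemma says that a round halves the width of a cluster. Its proof is in Appendix A.

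LEMMA 2. *There are $\delta,\kappa\in(0,1/100)$, with $\kappa\le\min_kb_k/4$, that depend only on $\bar\lambda$ and the schedule and have the following property for small $h$ and large $n$.*

*Let $\mathcal M$ be a set of typical users, determined at a stopping time, whose mass is within $2\kappa$ of $1-|b|$. Suppose that they are all at link 0, in the visit preceding a round of scale $\Lambda$, with remaining lengths in a subinterval of $[0,4\Lambda]$ of width $\delta\Lambda$. Consider the condition:*

(E) *the mass of the users outside $\mathcal M$ is at most $2\kappa$ at link 0, and is within $2\kappa$ of $b_k$ at each type $k$.*

*Then w.h.p., unless* (E) *fails first, there is a later stopping time at which all users of $\mathcal M$ are in the last visit of the round, with remaining lengths in a subinterval of $[0,2\Lambda]$ of width $\delta\Lambda/2$. Until then, the clock of link 0 advances by at most $(S_0(3J)+6)\Lambda$.*

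The tolerance $\kappa$ does not depend on $\Lambda$. Successive rounds can therefore make the width arbitrarily small, even in the presence of a fixed mass of uncontrolled users.

*Choice of parameters.* Take $\delta$ and $\kappa$ from Lemma 2, let $\bar c=\max_{\lambda\in\mathcal C}|\lambda|$, and set

$$\Lambda_0=\frac2\delta,\quad W=4\Lambda_0\big(S_0(3J)+8\big),\quad H=\frac{200\,\bar c\,W}{\kappa},\quad g=\frac{\kappa}{400},\quad\beta=\frac{g}{16(W+2)} .$$

These determine $w$. Choose $m_0$ with $20^{-m_0}\le\beta$, and put $\nu=g/N$.

A user makes $1/\beta$ passes on average, so $\rho_k\le gw/(\beta N)$ at every queue $k$. Choose $N$ so large that the load is less than $\varepsilon$, and that

$$N\ge2W,\qquad N/8\ge2w/c+2(m_0+1). \tag{4}$$

Next choose $\tau>0$ so small that

$$\tau_1=\tau,\quad\tau_{i+1}=\sqrt{2\tau_i}\qquad\text{satisfy}\qquad\tau_1+\dots+\tau_{N+1}\le\beta/8. \tag{5}$$

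Choose $d$ with $2^{2-d}\le\tau^2/4$. Finally, take $h$ small.

Call a user a *front user* if it is at link 1 and has progress at most $\tau$ in its current visit. We use two families of states.

- $\mathcal A_n$ consists of the states with $n$ users, at least $19n/20$ front users, and at most $\kappa n$ other users at link 1.
- $\mathcal B_n$ consists of the states with between $(1+g/2)n$ and $(1+3g)n$ users, all but at most $0.97\kappa n$ of whom are in visit (b) with progress at most 1 in that visit.

LEMMA 3. *Started in $\mathcal A_n$, the process w.h.p. reaches $\mathcal B_n$ without emptying.*

LEMMA 4. *Started in $\mathcal B_n$, the process w.h.p. reaches $\mathcal A_{n'}$ for some $n'\ge(1+g/4)n$, without emptying.*

These are proved in Appendices B and C.

PROOF OF THEOREM 2. Start in $\mathcal A_n$ with $n$ large. Apply Lemmas 3 and 4 alternately, using the strong Markov property at the successive hitting times. For some constant $C$, the probability that any step fails is at most

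$$\sum_{k\ge0}\frac{C}{n(1+g/4)^k},$$

which is less than one for large $n$. The jump rates are bounded, so infinitely many steps cannot occur in finite time. Hence, with positive probability, the network never empties. The process is irreducible, and is therefore transient. □

**5. Application to $(w,\alpha)$-fair allocations.** A *wired network* has capacity set $\{\lambda\ge0:A\lambda\le\mathbf 1\}$ for a matrix $A$ of zeros and ones.

COROLLARY 1. *Let $\varepsilon>0$. For each allocation below, there is a wired network with Poisson arrivals, exponential service and Markovian routing that has load less than $\varepsilon$ and is transient:*

(i) *$\alpha$-fairness with equal weights, for any given $\alpha\in(0,\infty]$ other than 1;*

(ii) *$(w,\alpha)$-fairness, for any given $\alpha\in(0,\infty)$, with weights taking any two given distinct positive values.*

PROOF. For (i), take two unit resources. Types 1 and 2 use one each, and type 3 uses both. Put $m=(x_1^\alpha+x_2^\alpha)^{1/\alpha}$, with $m=\max(x_1,x_2)$ if $\alpha=\infty$. The rates of the types present are

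$$\lambda_1=\lambda_2=\frac{m}{m+x_3},\qquad\lambda_3=\frac{x_3}{m+x_3}.$$

For (ii), take two types on one unit resource, so that

$$\lambda_r=\frac{w_r^{1/\alpha}x_r}{w_1^{1/\alpha}x_1+w_2^{1/\alpha}x_2}.$$

Both allocations are regular and efficient, and neither has a proportionally fair limit. So Theorem 1(ii) applies.

The $(w,\alpha)$-fair allocation separates over disjoint networks, and gives equal rates to users with the same resources and weight. If each phase is regarded as a type, the whole routed network therefore operates under the stated allocation. □

For example, take processor sharing queues and let just one of them give weight $1.001$, instead of 1, to some of its users. Networks of such queues can be transient with every load below one percent.

**6. Convergence of balanced fairness to proportional fairness.** Let

$$\mathcal P=\{u\in\mathbb R_+^{\mathcal R}:\langle u,\lambda\rangle\le1\text{ for all }\lambda\in\mathcal C\}.$$

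This set is compact. A nonnegative vector $\lambda$ lies in $\mathcal C$ exactly when $\langle u,\lambda\rangle\le1$ for all $u\in\mathcal P$. The balance function of [2] is thus given by $\psi(0)=1$, $\psi=0$ outside $\mathbb Z_+^{\mathcal R}$, and

$$\psi(x)=\max_{u\in\mathcal P}\sum_su_s\,\psi(x-e_s),\qquad x\ne0. \tag{6}$$

Balanced fairness is the allocation $\lambda_r^{\rm BF}(x)=\psi(x-e_r)/\psi(x)$. Put

$$\ell(x)=\sum_s\sum_{j=1}^{x_s}\frac1j,\qquad D^*(x)=\max_{\lambda\in\mathcal C}\sum_sx_s\log\lambda_s .$$

Theorem 6 of [12] states that

$$e^{-D^*(x)-\ell(x)}\le\psi(x)\le e^{-D^*(x)}. \tag{7}$$

THEOREM 3. *For every $\mathcal C$, every $x\in\mathbb Z_+^{\mathcal R}$ and every $r$ with $x_r>0$,*

$$\lambda_r^{\rm BF}(x)\ge\lambda^{\rm PF}_r(x)\exp\Big(-5\sqrt{\ell(x)/x_r}\Big). \tag{8}$$

*Moreover, for $x\neq0$,*

$$\sum_{r:x_r>0}\frac{x_r}{|x|}\left|\frac{\lambda_r^{\rm BF}(x)}{\lambda_r^{\rm PF}(x)}-1\right|\le10\,|\mathcal R|\sqrt{\frac{1+\log|x|}{|x|}} . \tag{9}$$

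*Balanced fairness is regular, and its limit is $\lambda^{\rm PF}$.*

The bounds (7) leave a polynomial gap, so they do not control the ratio of neighboring values of $\psi$. The next lemma compares one step of $\psi$ with $m$ steps.

LEMMA 5. *For $x_r\ge1$ and every integer $m\ge1$,*

$$\left(\frac{x_r\,\psi(x)}{\psi(x-e_r)}\right)^m\le(m+1)\,\frac{(x_r+m)!}{x_r!}\,\frac{\psi(x+me_r)}{\psi(x)} .$$

PROOF. Choose a maximizer $u(x)$ in (6) for each $x\ne0$. Consider the Markov chain that moves from $x$ to $x-e_s$ with probability $u_s(x)\psi(x-e_s)/\psi(x)$, and stops at 0. Let $Z$ be the sum of $u_r(y)$ over the nonzero states $y$ that it visits.

We first show, by induction on $|x|$, that for all $x\in\mathbb Z_+^{\mathcal R}$ and $t\ge0$,

$$x_r\,\psi(x)\,\mathbf P_x(Z\le t)\le t\,\psi(x-e_r). \tag{10}$$

This is trivial at $x=0$. Otherwise write $u=u(x)$. The left side vanishes if $t<u_r$. If $t\ge u_r$, it equals

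$$\sum_su_s\,x_r\,\psi(x-e_s)\,\mathbf P_{x-e_s}(Z\le t-u_r).$$

Write $x_r=(x-e_s)_r+\mathbf 1_{s=r}$. By the induction hypothesis and (6), the sum is at most

$$(t-u_r)\sum_su_s\psi(x-e_r-e_s)+u_r\psi(x-e_r)\le t\,\psi(x-e_r).$$

This proves (10).

Next define, on $\mathbb Z_+^{\mathcal R}$,

$$V_m(x)=\frac{\psi(x)\,\mathbf E_xZ^m}{m!},\qquad\hat V_m(x)=\binom{x_r+m}{m}\psi(x+me_r),$$

and let both functions vanish elsewhere. For $x\ne0$ and $m\ge1$, the inequality $(u_r+z)^m\le z^m+mu_r(u_r+z)^{m-1}$ gives

$$V_m(x)\le\sum_su_sV_m(x-e_s)+u_rV_{m-1}(x).$$

Apply (6) at $x+me_r$ with the same vector $u=u(x)$, and use Pascal's rule on the term $s=r$. This gives

$$\hat V_m(x)\ge\sum_su_s\hat V_m(x-e_s)+u_r\hat V_{m-1}(x).$$

Since $V_0=\hat V_0$, and $V_m(0)=0$ for $m\ge1$, induction on $m+|x|$ yields $V_m\le\hat V_m$.

By (10), $Z$ stochastically dominates a uniform variable on $[0,q]$, where $q=x_r\psi(x)/\psi(x-e_r)$. Hence $\mathbf E_xZ^m\ge q^m/(m+1)$, and the lemma follows. □

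PROOF OF THEOREM 3. By the definition of $D^*$,

$$D^*(x+me_r)\ge D^*(x)+m\log\lambda_r^{\rm PF}(x).$$

Write $\ell=\ell(x)$. Lemma 5 and (7) then give

$$m\log\frac{\lambda_r^{\rm PF}(x)}{\lambda_r^{\rm BF}(x)}\le\log(m+1)+\frac{m(m+1)}{2x_r}+\ell .$$

Take $m=\lceil\sqrt{x_r\ell}\,\rceil$. Since $\ell\ge\max(1,\log x_r)$, we have $m+1\le3\sqrt{x_r\ell}$ and $\log(m+1)\le2\ell$. This proves (8).

For $x_r>0$, let $\theta_r=\lambda_r^{\rm BF}(x)/\lambda_r^{\rm PF}(x)$. Since $\lambda^{\rm BF}(x)\in\mathcal C$, the first order condition for proportional fairness gives $\sum_rx_r(\theta_r-1)\le0$. Hence

$$\sum_rx_r|\theta_r-1|\le2\sum_rx_r(1-\theta_r)^+\le10\sum_r\sqrt{x_r\ell}\le10\sqrt{|\mathcal R|\,|x|\,\ell}.$$

As $\ell\le|\mathcal R|(1+\log|x|)$, we obtain (9).

Condition (R2), with limit $\lambda^{\rm PF}$, follows from (9) and the continuity of $\lambda^{\rm PF}_r$ on $\{x_r>0\}$. Condition (R1) follows from (10) with $t=|x|\max_{u\in\mathcal P}u_r$. □

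REMARK 2. The power of $|x|$ in (9) cannot be improved. Let $\mathcal C=\{\lambda\ge0:\lambda_1+\lambda_2\le1,\ \lambda_1\le1/2\}$. One checks from (6) that $\psi(x)$ is the coefficient of $t^{x_1}$ in $(1-2t)^{-1}(1-t)^{-x_2}$. At $x=(n,n)$, we have $\psi(x)\le4^n$ and $\lambda_1^{\rm PF}(x)=1/2$, while

$$1-2\lambda_1^{\rm BF}(x)=\binom{2n-1}{n}\Big/\psi(x)\ge\frac1{4\sqrt n}.$$

Theorems 1 and 3 together show that stability and insensitivity select the same allocation for large populations.

COROLLARY 2. *For a regular and efficient allocation, the following are equivalent.*

(i) *For some $\varepsilon>0$, all routed networks with load less than $\varepsilon$ are recurrent.*

(ii) *All routed networks with load less than one are ergodic.*

(iii) *The limit of the allocation is proportional fairness.*

(iv) *The allocation has the same limit as balanced fairness.*

## APPENDIX A: PROOF OF LEMMA 2

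Measure service in units of $\Lambda$. This does not affect negligibility, since $h$ is chosen after the scales.

Let $\omega$ be a concave modulus of continuity for the ratios $v_l/v_k$, on a compact neighborhood of the ideal mass vectors where all masses are positive. We may assume $\omega(t)\ge t$. Put

$$\eta=\delta\,\omega(\delta)+\omega(\kappa).$$

We take $\delta$ small, and then $\kappa$ so small that $\eta\le2\delta\omega(\delta)$. In this appendix, the constants in $O(\cdot)$ depend only on $\bar\lambda$ and the schedule. Negligible terms are absorbed into $O(\omega(\kappa))$.

Let $y_i$, $i\in\mathcal M$, be the initial remaining lengths, and let $\bar y$ be their average. Let $\theta_0$ be the time at which the clock of link 0 has advanced by $\bar y+1$. Let $\theta_{j+1}$ be the time at which the clock of the source of move $j$ has advanced by 3 since $\theta_j$. These are stopping times.

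We prove the following by induction on $j$, w.h.p. and for as long as (E) holds. At time $\theta_j$, every user $i\in\mathcal M$ has made exactly those moves of its group that precede $j$. If it is at queue $l$ and its next move is $j'\ge j$, with $j'=J$ if none remains, then it has not yet drawn the variable $U$ for that move, and its remaining length is

$$S_l(3j'+1)-S_l(3j)+\xi_i .$$

In each group, the *offsets* $\xi_i$ and their average $\bar\xi$ satisfy

$$|\xi_i|\le M'\delta+O(\eta),\qquad\bar\xi=O(\eta), \tag{11}$$

where $M'$ is the product of the gains of the moves that the group has made.

At $\theta_0$, the offset $\xi_i$ equals $y_i-\bar y$ up to a negligible term. The groups are drawn independently of the $y_i$. So w.h.p. each group has mass $a/G+O(\kappa)$ and a negligible average offset. This starts the induction.

Now consider move $j$, with source $k$ and destination $k'$, and write $f_l=f_{j,l}$. Use as parameter the advance $\sigma\in[0,3]$ of the source clock since $\theta_j$. A user $i$ of the moving group has remaining length $1+\xi_i$. It therefore leaves the source at

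$$\sigma_i=1+\xi_i+U_i+\text{a negligible term}.$$

The $U_i$ are independent of each other and of the past at $\theta_j$.

Let $F(\sigma)$ be the fraction of the group that has left by $\sigma$. Apply the law of large numbers on a fine grid, and use monotonicity in between. This shows that, uniformly in $\sigma$, $F(\sigma)$ differs negligibly from the group average of $\chi(\sigma-1-\xi_i)$.

The function $\chi$ is piecewise affine and the offsets are $O(\delta)$. This average therefore equals $\chi(\sigma-1-\bar\xi)$ exactly, unless $\sigma$ is within $O(\delta)$ of 1 or 2. For those values of $\sigma$, the difference is $O(\delta)$.

Stop the move early if a user of another group completes its current visit, or if a transferred user completes its visit to $k'$. Up to that point, (E) shows that the mass vector is $z^j(F(\sigma))+O(\kappa)$. By (R2), the advance $\hat S_l(\sigma)$ of the clock of queue $l$ satisfies

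$$\hat S_l'(\sigma)=f_l(F(\sigma))+O(\omega(\kappa)).$$

Integrating, we find

$$\hat S_l(\sigma)=\int_0^\sigma f_l(u-1-\bar\xi)\,du+O(\eta)=S_l(3j+\sigma)-S_l(3j)+O(\eta). \tag{12}$$

The second equality uses (3), the boundedness of $f_l$, and $\bar\xi=O(\eta)$.

For each visit that could stop the move early, the ideal remaining length at the end of the move is $S_l(3j'+1)-S_l(3j+3)\ge1$. By (12), the actual remaining length stays above $1-O(\delta)$. So the move is not stopped early.

By (12), the offsets in the other groups change by $O(\eta)$. The new offset of a transferred user is

$$S_{k'}(3j+\sigma_i)-S_{k'}(3j+1+U_i)+O(\eta)=f_{k'}(U_i)\,\xi_i+O(\eta).$$

This gives the first bound in (11). By the law of large numbers, the new average is $\bar\xi\,\mathbf Ef_{k'}(U)+O(\eta)=O(\eta)$. The induction is complete.

At $\theta_J$, every group has $M'=M\le1/8$ by (2). For small $\delta$, all remaining lengths then lie in $[1-\delta/4,1+\delta/4]$. By (12), the clock of link 0 has advanced by $\bar y+1+S_0(3J)+O(\eta)\le S_0(3J)+6$. □

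## APPENDIX B: PROOF OF LEMMA 3

W.h.p., the arrivals up to time $2N+1$ have mass at most $3g$. The total mass is then at most $1.01$ throughout that period. In this appendix, link 0 is also called link $N+1$, and we assume $\gamma\le\tau/4$.

*Windows.* Put $t_1=t_1'=0$. For $1\le i\le N$, let $t_{i+1}$ and $t'_{i+1}$ be the times at which the clock of link $i$ has advanced, since $t_i'$, by $1-\tau_i-\gamma$ and by $1+\gamma$. Then

$$t_{i+1}'-t_i'\le2,\qquad t'_{i+1}-t_{i+1}\le2\tau_i=\tau_{i+1}^2 .$$

Call a user *exceptional* if at least one of the following holds:

- it is atypical;
- it draws more than $m_0$ repetitions in one of its first two stays at link 1;
- for some $2\le i\le N+1$, it receives more than $\tau_i$ units of service at link $i$ during $[t_i,t_i']$.

Links have unit capacity, so for a given $i$ the third case concerns a mass at most $\tau_i$. By (5) and the choice of $m_0$, the exceptional users have mass at most $\beta/2$ w.h.p.

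The definitions give two properties for nonexceptional users and $1\le i\le N$.

(P1) A visit to link $i$ that starts at or after $t_i$ does not end before $t_{i+1}$. The initial visit of a front user does not end before $t_2$.

(P2) A visit to link $i$ that has started by $t'_i$ ends by $t'_{i+1}$.

*Leaders.* A *leader* is a nonexceptional initial front user that does not repeat its visit to link 1. W.h.p. the leaders have mass at least $0.9$. By (P1) and (P2), they all start their visit to link $i$ during $[t_i,t_i']$, for $2\le i\le N$, and leave link $N$ during $[t_{N+1},t'_{N+1}]$. Consequently

$$t_{i+1}-t_i'\ge0.9\,(1-\tau_i-\gamma)\ge3/4,\qquad 1\le i\le N. \tag{13}$$

All other users together have mass at most $0.11$. At a link without leaders, a typical user therefore completes a visit of length 1 within time $1/8$.

Put $T=t'_{N+1}+1/8$, so that $3N/4\le T\le2N+1$. The leaders that do not leave the network have mass at least $1/2$ w.h.p. At time $t'_{N+1}$ they are in visit (b), and have received at most $\tau_{N+1}$ units of service in it. While they remain, the speed at link 0 is at most 2. They therefore remain until $T$, and we obtain a third property.

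(P3) A nonexceptional user that starts (b) during $[t_{N+1},T]$ is still in that visit at time $T$, with progress at most 1.

*Followers.* Consider a nonexceptional initial user that either starts at link 1 and repeats its visit, or starts elsewhere. Suppose it does not leave the network by time $T$. We show that it starts (b) during $[t_{N+1},T]$.

If it starts at one of the links $2,\dots,N$, it runs ahead of the leaders. By induction and (13), it leaves each link $i$ on its way by time $(i-1)/8<t_i$. It thus leaves the line by time $N/8$.

By (R1), one pass through (b) and (c) takes time at most $2w/c$. A stay at link 1 takes time at most $2(m_0+1)$. By (4), in every case the user starts a visit to link 1 after time 0, and then enters link 2 at some time $u_2\le N/4$.

Let $u_i$ be the time at which it enters link $i$ on this pass. Property (P1) gives $u_i\ge t_i$. Link $i$ holds no leader between $t'_{i+1}$ and $T$. Hence, by induction,

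$$u_{i+1}\le\max(u_i,t'_{i+1})+\tfrac18\le\max\Big(\frac N4+\frac i8,\ t'_{i+1}+\frac18\Big)\le T,$$

where the middle inequality uses (13). So (P3) applies to this user.

*Counting.* At time $T$, a user that is not in (b) with progress at most 1 must be of one of three kinds:

- exceptional;
- a new arrival;
- an initial user at link 1 that is not a front user and did not repeat its visit.

W.h.p. the last kind has mass at most $0.95\kappa$ plus a negligible term. The first two have mass at most $\beta/2+3g$. The total is at most $0.97\kappa$.

By (P1) and (P3), a nonexceptional user reaches the end of the line at most twice by time $T$. It can finish one pass already under way at time 0, and one pass begun later. So w.h.p. the departures have mass at most $3\beta$. The arrivals by time $3N/4$ have mass $3g/4$, up to a negligible term. The total mass at time $T$ thus lies between $1+g/2$ and $1+3g$.

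The state at time $T$ is therefore in $\mathcal B_n$. Some leaders have been present throughout, so the network has not emptied. □

## APPENDIX C: PROOF OF LEMMA 4

By (4), w.h.p. the arrivals up to time $W$ have mass at most $g$. The total mass then stays below $1+\kappa/100$.

Phases at link $N$ are completed at unscaled rate at most $1/h$, and a full visit needs at least $1/h$ of them. Allowing for visits already under way, w.h.p. at most $(W+3/2)n$ visits to link $N$ end by time $W$. Each is followed by an independent draw to decide whether the user leaves. So w.h.p. the departures have mass at most $\beta(W+2)=g/16$, and the total mass stays above $1+g/4$.

Let the *core* consist of the typical users that are initially in (b) with progress at most 1. Wait until the clock of link 0 has advanced by $5/2$. All core users have then finished (b). W.h.p. they have split into residents and movers in the proportions $(b_k)$ and $1-|b|$, up to negligible terms. The set $\mathcal M$ of core movers is in the visit preceding the first round, with remaining lengths in $[0,2]=[0,\delta\Lambda_0]$.

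At this time, remove from the core the residents that have already received more than $H/2$ units of service as residents. Their mass is at most $2\bar cW/H=\kappa/100$.

The remaining core residents have mass at least $b_k/2$ at each type $k$. While they stay, each is served at speed at most $2\bar c/b_k$. By time $W$, each can therefore gain at most $2\bar cW/b_k\le H/4$ further units of service. So they all stay until time $W$.

Until time $W$, the users outside the core have mass at most $0.97\kappa+g+\kappa/100$ plus a negligible term, which is less than $0.99\kappa$. Thus the mass of $\mathcal M$ is within $2\kappa$ of $1-|b|$, and (E) holds until time $W$.

Apply Lemma 2 to the $d$ rounds in turn. The conclusion of each application is the hypothesis of the next. From time 0 until all of $\mathcal M$ has left link 0 after the last round, the clock of link 0 advances by at most $2\Lambda_0(S_0(3J)+8)=W/2$. Its speed is at least $1/1.01$, so this happens before time $W$.

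After the last application of Lemma 2, the remaining lengths in $\mathcal M$ lie in an interval of width $2^{1-d}$. All users of $\mathcal M$ therefore enter link 1 during a time interval of length at most $2^{2-d}\le\tau^2/4$. Those that receive more than $\tau/2$ units of service at link 1 during this interval have mass at most $\tau/2$. At the end of the interval, all the others are front users.

The front users then have mass at least $1-|b|-2\kappa-\tau/2\ge0.96$, which exceeds $19/20$ of the total. The core residents are still at their types. So the other users at link 1 have mass at most $0.99\kappa+\tau/2\le\kappa$. The state lies in $\mathcal A_{n'}$, with $n'\ge(1+g/4)n$. □
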